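\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gen}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\CFh}{\widehat{\mathit{CF}}}
\newcommand{\HFm}{\mathit{HF}^-}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
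\newcommand{\abs}[1]{\left|#1\right|}

\title{Non-negative domains and strong Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Heegaard diagram of a rational homology sphere is strong if and only if no two distinct generators are joined by a non-negative domain which misses the basepoint. This answers a question of Greene and Levine. The proof compares the Smith normal forms of the differential on $\CFm$ as the basepoint ranges over the diagram. We also give a partial answer to their companion question, on diagrams whose Floer differential vanishes. In particular, the simultaneous trajectory number of every integer homology sphere other than $S^3$ is strictly greater than the dimension of its Heegaard Floer homology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The generators of the Heegaard Floer complex \cite{OS1} can be read off a Heegaard diagram, while its differential counts holomorphic disks. It is therefore natural to ask when a diagram computes Floer homology with no counting at all. Let $H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a Heegaard diagram of a rational homology sphere $Y$, let $\Gen$ be its set of generators, and take coefficients in $\F:=\Z/2\Z$. Then
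\begin{equation}\label{eq:chain}
\abs{\Gen}\ \ge\ \dim \HFh(Y)\ \ge\ \abs{H_1(Y)}.
\end{equation}
When the second inequality is an equality, $Y$ is an \emph{L-space} (over $\F$). When both are equalities, Levine and Lewallen \cite{LL} call $H$ a \emph{strong} diagram and $Y$ a \emph{strong L-space}. The main examples are the branched double covers of non-split alternating links, for which Greene \cite{Gr} constructed strong diagrams whose generators correspond to the spanning trees of a Tait graph.

In a strong diagram the differential vanishes because no two generators share a $\Spinc$ structure. Greene and Levine asked whether it can vanish for any other reason. The following two questions appear in the final section of \cite{GL}.

\begin{question}\label{q:diff}
If the differential on $\CFh(H)$ vanishes, must $H$ be strong?
\end{question}

\begin{question}\label{q:dom}
If $H$ has no non-negative domains of Whitney disks, must $H$ be strong?
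\end{question}

In Question \ref{q:dom}, we take the domains to join distinct generators and, as in the definition of $\CFh$, to have multiplicity zero at the basepoint $z$. Without the latter condition the question is trivial, since any domain becomes non-negative after adding enough copies of $\Sigma$.

For example, take the genus one diagram of $S^3$ and perform a finger move, so that the two curves meet three times. The result is not strong, and it has two bigons. We can block either bigon with the basepoint, but we cannot block both. For an L-space this behavior is forced by (\ref{eq:chain}), since the surplus generators have to cancel. For other manifolds they need not cancel, and one might hope to place the basepoint so that every domain missing it has a negative coefficient. Our main result is that this never happens.

\begin{theorem}\label{thm:main}
Let $H$ be a Heegaard diagram of a rational homology sphere, with any basepoint $z$. Then $H$ is strong if and only if no two distinct generators are joined by a Whitney disk whose domain is non-negative and has multiplicity zero at $z$.
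\end{theorem}

Although the statement concerns only disks which miss $z$, the proof uses the disks which cross it. The counts of holomorphic disks do not depend on the basepoint, and neither does the $\F[U]$-module $\HFm(Y)$. From these two facts we deduce that the least multiplicity with which a region is covered by a disk contributing to $\CFm$ is the same for all regions. Subtracting that many copies of $\Sigma$ produces the required domain.

To state this precisely, write the torsion submodule of $\HFm(Y)$ as
\begin{equation}\label{eq:torsion}
\F[U]/(U^{k_1})\oplus\cdots\oplus\F[U]/(U^{k_t}),\qquad 1\le k_1\le\cdots\le k_t .
\end{equation}
Pad the list $k_1,\dots,k_t$ with zeros until it has $\frac12(\abs{\Gen}-\abs{H_1(Y)})$ entries, and call these entries the \emph{exponents} of $H$. The list is empty exactly when $H$ is strong.

\begin{theorem}\label{thm:quant}
Suppose that $H$ is not strong. Let $k$ be its least exponent, and suppose that $k$ occurs $m$ times. For every basepoint $z$, there are distinct generators $\x_1,\dots,\x_m$, distinct generators $\y_1,\dots,\y_m$, and Whitney disks $\phi_i$ from $\x_i$ to $\y_i\ne\x_i$ such that
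\[
D(\phi_i)\ge 0,\qquad n_z(\phi_i)=0,\qquad\text{and}\qquad \mu(\phi_i)=1-2k.
\]
\end{theorem}

When $k>0$ these disks have negative Maslov index, so they do not answer Question \ref{q:diff}. We do not settle that question in full. However, by comparing gradings at the four corners of an intersection point, we show that a counterexample would have to satisfy two opposing conditions: its Floer groups must all have the same size, but they cannot all be the same.

\begin{theorem}\label{thm:vanish}
Suppose that the differential on $\CFh(H)$ vanishes and that $H$ is not strong. Then:
\begin{enumerate}
\item the groups $\HFh(Y,\s)$, for $\s\in\Spinc(Y)$, all have the same dimension $r\ge3$;
\item these groups are not all isomorphic as relatively graded vector spaces; and
\item $\abs{H_1(Y)}\ge 3$, and $H$ has genus at least four.
\end{enumerate}
\end{theorem}

\subsection{Relation to the simultaneous trajectory number}

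Ozsv\'ath and Szab\'o \cite[\S 1.2]{OS2} defined the \emph{simultaneous trajectory number} $M(Y)$, which is the least value of $\abs{\Gen}$ over all diagrams of $Y$, and observed that Floer homology bounds it from below. Question \ref{q:diff} amounts to asking whether this bound is attained only by strong L-spaces. Levine and Lewallen \cite[Theorem 2]{LL} proved that $S^3$ is the only integer homology sphere which is a strong L-space. In other words, the bound is strict for every other L-space homology sphere. We remove the L-space hypothesis.

\begin{corollary}\label{cor:zhs}
If $Y$ is an integer homology sphere other than $S^3$, then
\[
M(Y)\ge\dim\HFh(Y)+2 .
\]
The same inequality holds if $Y$ is the connected sum of an L-space with an integer homology sphere which is not an L-space, or if $Y$ is a rational homology sphere for which $\dim\HFh(Y,\s)$ depends on $\s$.
\end{corollary}

\subsection{Earlier work}

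Two of our tools are familiar from other settings. Recording the zero exponents of a complex alongside the positive ones is the point of view of the verbose barcodes of Usher and Zhang \cite{UZ}. Comparing the gradings given by two basepoints, on a complex with no differential, is standard in the study of Floer simple knots in L-spaces; see Rasmussen \cite{Ra} and Ni and Wu \cite{NW}, and see \cite{GL} for such knots in strong L-spaces. Here we make these comparisons outside the class of L-spaces, and for all regions of a diagram at once.

\subsection*{Speculations}

\subsubsection*{Can the gradings vary while the dimensions do not?}

Basepoints on the two sides of an attaching curve determine a knot in $Y$, the core of the corresponding handle. If the differential vanishes, then the knot Floer homology of each such knot has the same dimension as $\HFh(Y)$. Suppose one could show that, for every knot $K$ with this property in a rational homology sphere, $\HFh(Y,\s)$ and $\HFh(Y,\s+\mathrm{PD}[K])$ are isomorphic as relatively graded groups. Then Theorem \ref{thm:vanish}(2) would give a complete answer to Question \ref{q:diff}. We do not know whether this is true.

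\subsection*{Article outline}

\begin{itemize}
\item In \S\ref{s:background}, we fix notation and state the properties of Heegaard Floer homology which we use.
\item In \S\ref{s:smith}, we compute the Smith normal form of the differential and prove Theorems \ref{thm:quant} and \ref{thm:main}.
\item In \S\ref{s:vanish}, we study diagrams with vanishing differential and prove Theorem \ref{thm:vanish} and Corollary \ref{cor:zhs}. This section is independent of \S\ref{s:smith}.
\end{itemize}

\subsection*{AI disclosure}

This article was written by an artificial intelligence.

\section{Background}\label{s:background}

Throughout, $H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ is a genus $g$ Heegaard diagram of a rational homology sphere $Y$, and $h:=\abs{H_1(Y)}$. Since $b_1(Y)=0$, the diagram is admissible for every basepoint.

\subsection{Generators and domains}\label{ss:domains}

A \emph{generator} is a set of $g$ points of $\boldsymbol\alpha\cap\boldsymbol\beta$, one on each $\alpha_i$ and one on each $\beta_j$. Equivalently, it is an intersection point of the tori $\mathbb{T}_\alpha,\mathbb{T}_\beta\subset\Sym^g(\Sigma)$. We write $\eta(\x)\in\{\pm1\}$ for the sign of this intersection. It is the product of the signs of the $g$ points of $\x$ and the sign of the permutation by which $\x$ matches the curves, up to an overall sign.

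A \emph{region} is a component of $\Sigma-\boldsymbol\alpha-\boldsymbol\beta$. Fix one point in each region; these are the possible \emph{basepoints}. A Whitney disk $\phi$ from $\x$ to $\y$ has a \emph{domain} $D=D(\phi)$, which is an integer combination of regions. We write $n_z(\phi)=n_z(D)$ for its multiplicity at $z$, and $D\ge0$ if all multiplicities are non-negative. If $\partial_\alpha D$ is the part of $\partial D$ lying on $\boldsymbol\alpha$, then
\begin{equation}\label{eq:corners}
\partial(\partial_\alpha D)=\y-\x .
\end{equation}
We use the following standard facts from \cite[\S 2]{OS1} and \cite[Corollary 4.10]{Li}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{d:index} The domains of two Whitney disks from $\x$ to $\y$ differ by $j\Sigma$ for some $j\in\Z$, and their Maslov indices $\mu$ then differ by $2j$. Moreover, $(-1)^{\mu(\phi)}=\eta(\x)\eta(\y)$.
\item\label{d:sphere} If $g\ge2$ and $D$ is the domain of a Whitney disk from $\x$ to $\y$, then so is $D+j\Sigma$ for every $j\in\Z$.
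\item\label{d:class} A basepoint $z$ determines a map $\s_z:\Gen\to\Spinc(Y)$. The partition of $\Gen$ into the fibers of $\s_z$ is independent of $z$; we call its parts \emph{classes}. If $g\ge2$, two generators are joined by a Whitney disk exactly when they lie in the same class.
\item\label{d:shift} If $z$ and $z'$ lie in regions adjacent along $\alpha_i$, then $\s_{z'}(\x)-\s_z(\x)=\pm\alpha_i^*$, with a sign independent of $\x$. Here $\alpha_i^*\in H^2(Y)$ is Poincar\'e dual to a curve in $\Sigma$ which meets $\alpha_i$ once and misses the other $\alpha$ curves. The elements $\alpha_1^*,\dots,\alpha_g^*$ generate $H^2(Y)$.
\end{enumerate}

\subsection{The Floer complexes}\label{ss:floer}

The almost complex structures of \cite[\S 3.1]{OS1} are chosen relative to a collection of points with one in each region. A single generic choice therefore serves for all basepoints, and we fix one. Let $c(\x,\y)\in\F$ be the number of holomorphic disks of index one from $\x$ to $\y$, up to translation. Call the pair $(\x,\y)$ \emph{counted} if $c(\x,\y)=1$. By \ref{d:index}, all index one disks from $\x$ to $\y$ have the same domain, which we denote by $D(\x,\y)$. Neither the set of counted pairs nor their domains depends on a basepoint.

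For a basepoint $z$, the complex $\CFm(H,z)$ is the free $\F[U]$-module on $\Gen$ with differential
\begin{equation}\label{eq:diff}
\partial_z\x=\sum_{\y\,:\,(\x,\y)\text{ counted}}U^{n_z(D(\x,\y))}\,\y ,
\end{equation}
and $\CFh(H,z)$ is obtained by setting $U=0$. Both complexes split over the classes, and each summand carries the relative grading
\begin{equation}\label{eq:gr}
\gr_z(\x,\y)=\mu(\phi)-2n_z(\phi),
\end{equation}
where $\phi$ is any Whitney disk from $\x$ to $\y$.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:os}
Let $\s\in\Spinc(Y)$.
\begin{enumerate}
\item The homologies $\HFm(Y,\s)$ and $\HFh(Y,\s)$ of the summands spanned by $\s_z^{-1}(\s)$ depend only on $(Y,\s)$, up to isomorphism of relatively graded modules over $\F[U]$ and $\F$ respectively \cite[Theorem 1.1]{OS1}.
\item The Euler characteristic of $\HFh(Y,\s)$ is $\pm1$ \cite[Proposition 5.1]{OS2}.
\item Inverting $U$ in $\HFm(Y,\s)$ gives $\F[U,U^{-1}]$ \cite[Theorem 10.1]{OS2}.
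\end{enumerate}
\end{theorem}

By (3), the module $\HFm(Y)=\bigoplus_\s\HFm(Y,\s)$ has rank $h$, and its torsion has the form (\ref{eq:torsion}). By (2), each $\s_z$ induces a bijection from the set of classes to $\Spinc(Y)$, so there are exactly $h$ classes.

For $C\subset\Gen$, write $C^\pm=\{\x\in C:\eta(\x)=\pm1\}$. The signed count of all generators is, up to sign, the determinant of a presentation matrix for $H_1(Y)$. We choose orientations so that it equals $h$. Each of the $h$ classes contributes $\pm1$, and therefore
\begin{equation}\label{eq:euler}
\abs{C^+}-\abs{C^-}=1\qquad\text{for every class }C.
\end{equation}

\begin{remark}
Greene and Levine work over $\Z$. A differential which vanishes over $\Z$ also vanishes over $\F$, so our results apply in their setting.
\end{remark}

\section{The Smith normal form of the differential}\label{s:smith}

We begin with a piece of algebra, which shows in particular that the exponents of $H$ are well defined.

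\begin{lemma}\label{lem:smith}
Let $\partial$ be an endomorphism of a free $\F[U]$-module $A$ of rank $n$, with $\partial^2=0$. Suppose that $\ker\partial/\operatorname{im}\partial$ has rank $h$ and torsion submodule (\ref{eq:torsion}). Then $\partial$ has rank $\rho=\frac12(n-h)\ge t$, and the non-zero entries of its Smith normal form are
\[
\underbrace{1,\dots,1}_{\rho-t},\ U^{k_1},\dots,U^{k_t}.
\]
\end{lemma}

\begin{proof}
If $\partial$ has rank $\rho$, then its homology has rank $n-2\rho$, which gives the value of $\rho$. The exact sequence
\[
0\to\ker\partial/\operatorname{im}\partial\to A/\operatorname{im}\partial\to A/\ker\partial\to0
\]
splits, since $A/\ker\partial\cong\operatorname{im}\partial$ is free. So the torsion of $\operatorname{coker}\partial$ is (\ref{eq:torsion}). The Smith normal form has $\rho$ non-zero entries, and those which are not units are the invariant factors of this torsion module.
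\end{proof}

\begin{proposition}\label{prop:floor}
Suppose that $H$ is not strong, and let $k$ and $m$ be as in Theorem \ref{thm:quant}.
\begin{enumerate}
\item Every counted pair satisfies $D(\x,\y)-k\Sigma\ge0$.
\item For each basepoint $z$, let $B_z$ be the $\Gen\times\Gen$ matrix over $\F$ whose $(\x,\y)$ entry is $1$ if $(\x,\y)$ is counted and $n_z(D(\x,\y))=k$, and is $0$ otherwise. Then $B_z$ has rank $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be any basepoint. By Theorem \ref{thm:os} and Lemma \ref{lem:smith}, the matrix of $\partial_w$ can be written as $P_w\Lambda Q_w$, where $P_w$ and $Q_w$ are invertible over $\F[U]$, and $\Lambda$ is diagonal with one non-zero entry $U^e$ for each exponent $e$ of $H$. The matrix $\Lambda$ does not depend on $w$.

Every entry of $\Lambda$ is divisible by $U^k$, so every entry of $\partial_w$ is divisible by $U^k$. By (\ref{eq:diff}), this says that $n_w(D(\x,\y))\ge k$ for each counted pair. The counted pairs and their domains are independent of $w$, and $w$ may be taken in any region. This proves (1).

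Now divide $\partial_z$ by $U^k$ and set $U=0$. By (\ref{eq:diff}), the result is $B_z$, up to transposition. The matrices $P_z$ and $Q_z$ remain invertible at $U=0$, and $U^{-k}\Lambda$ becomes a diagonal matrix with exactly $m$ non-zero entries. This proves (2).
\end{proof}

\begin{example}\label{ex:finger}
Return to the diagram of $S^3$ with three generators. For one orientation of the torus, the two bigons run from $x_1$ and from $x_3$ to $x_2$, and these give the only counted pairs. There are three regions, and as $w$ ranges over them,
\[
(\partial_w x_1,\ \partial_w x_3)=(Ux_2,\ x_2),\qquad (x_2,\ Ux_2),\qquad\text{or}\qquad (x_2,\ x_2).
\]
In each case the only exponent is $0$. The pair which attains the least multiplicity changes with the basepoint, but the least multiplicity does not.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
By Proposition \ref{prop:floor}(2), the matrix $B_z$ has a non-zero $m\times m$ minor. A non-zero term in the expansion of this minor gives distinct generators $\x_1,\dots,\x_m$ and distinct generators $\y_1,\dots,\y_m$ such that each $(\x_i,\y_i)$ is counted and $n_z(D(\x_i,\y_i))=k$. Since $\x_i$ and $\y_i$ are joined by a disk of index one, they have opposite signs by \ref{d:index}. In particular, $\x_i\ne\y_i$. Set
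\[
D_i:=D(\x_i,\y_i)-k\Sigma .
\]
Then $n_z(D_i)=0$, and $D_i\ge0$ by Proposition \ref{prop:floor}(1).

It remains to realize $D_i$ by a Whitney disk $\phi_i$. If $k=0$, there is nothing to prove. If $k>0$, then $\HFm(Y)$ has torsion, so $Y$ is neither $S^3$ nor a lens space. Hence $g\ge2$, and \ref{d:sphere} applies. In either case $\mu(\phi_i)=1-2k$ by \ref{d:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H$ is strong, then each of the $h$ classes contains a single generator, so no Whitney disk joins two distinct generators. If $H$ is not strong, then $m\ge1$, and Theorem \ref{thm:quant} provides the required disk.
\end{proof}

\section{Diagrams with vanishing differential}\label{s:vanish}

Until the proof of Corollary \ref{cor:zhs}, assume that $H$ is not strong and that the differential on $\CFh(H,z)$ vanishes for some $z$. Then $\dim\HFh(Y)=\abs{\Gen}>h$, so $Y$ is not an L-space and $g\ge2$. For any other basepoint $w$, the complex $\CFh(H,w)$ has the same dimension as its homology, so its differential vanishes too. Consequently:
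\begin{equation}\label{eq:basis}
\text{each class $C$, graded by $\gr_w$, is a homogeneous basis for $\HFh(Y,\s_w(C))$.}
\end{equation}

\subsection{Crossing a curve}

\begin{lemma}\label{lem:ranks}
There is an integer $a\ge1$ such that every class $C$ has $\abs{C^+}=a+1$ and $\abs{C^-}=a$.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ lie in regions adjacent along $\alpha_i$. Given $\s$, let $C$ be the class with $\s_w(C)=\s$. By (\ref{eq:basis}) and \ref{d:shift},
\[
\dim\HFh(Y,\s)=\abs{C}=\dim\HFh(Y,\s\pm\alpha_i^*),
\]
with a sign independent of $\s$. Since the $\alpha_i^*$ generate $H^2(Y)$, all classes have the same size $r$. We have $r>1$ because $rh=\abs{\Gen}>h$. The lemma now follows from (\ref{eq:euler}).
\end{proof}

Thus the parity of the grading splits each $\HFh(Y,\s)$ into a summand of dimension $a+1$ and a summand of dimension $a$. By \ref{d:index} and (\ref{eq:gr}), in the basis (\ref{eq:basis}) these summands are spanned by $C^+$ and $C^-$ respectively.

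\begin{definition}
The \emph{gap} $\gamma(\s)\in\mathbb{Q}$ is the average degree of a homogeneous basis of the larger summand of $\HFh(Y,\s)$, minus the average degree of a homogeneous basis of the smaller one.
\end{definition}

The gap depends only on the isomorphism type of $\HFh(Y,\s)$ as a relatively graded vector space. By (\ref{eq:basis}), for every class $C$ and every basepoint $w$,
\begin{equation}\label{eq:gap}
\gamma(\s_w(C))=\frac{1}{a(a+1)}\sum_{\x\in C^+}\sum_{\y\in C^-}\gr_w(\x,\y).
\end{equation}

\subsection{Circling an intersection point}

Fix $p\in\boldsymbol\alpha\cap\boldsymbol\beta$. Let $\delta_p(\x)$ be $1$ if $p\in\x$ and $0$ otherwise, and for $C\subset\Gen$ write $C^\pm_p=\{\x\in C^\pm:p\in\x\}$. Let $w_1,w_2,w_3,w_4$ be the basepoints of the regions containing the four quadrants at $p$, in cyclic order. They need not be distinct.

The coefficient of an arc of $\boldsymbol\alpha$ in $\partial_\alpha D$ is the difference between the multiplicities of $D$ on its two sides. Comparing the two arcs which end at $p$, we see that the coefficient of $p$ in $\partial(\partial_\alpha D)$ is
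\begin{equation}\label{eq:alt}
n_{w_1}(D)-n_{w_2}(D)+n_{w_3}(D)-n_{w_4}(D),
\end{equation}
up to a sign independent of $D$. Shifting the labels by one changes this sign, so we may assume that it is positive.

\begin{proposition}\label{prop:corner}
For every class $C$,
\[
\frac{\abs{C_p^+}}{a+1}-\frac{\abs{C_p^-}}{a}=\frac12\sum_{l=1}^4(-1)^{l-1}\gamma(\s_{w_l}(C)).
\]
\end{proposition}

\begin{proof}
Let $\x,\y\in C$, and choose a Whitney disk $\phi$ from $\x$ to $\y$ by \ref{d:class}. In the alternating sum of (\ref{eq:gr}) over the four basepoints, the term $\mu(\phi)$ cancels. By (\ref{eq:corners}) and (\ref{eq:alt}), what remains is
\[
\sum_{l=1}^4(-1)^{l-1}\gr_{w_l}(\x,\y)=2\bigl(\delta_p(\x)-\delta_p(\y)\bigr).
\]
Average this identity over $(\x,\y)\in C^+\times C^-$ and apply (\ref{eq:gap}).
\end{proof}

\begin{corollary}\label{cor:gap}
The function $\gamma$ is not constant.
\end{corollary}

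\begin{proof}
Suppose that it is, and fix a class $C$. By Proposition \ref{prop:corner}, for each $p$ there is a number $\lambda\in[0,1]$ with $\abs{C_p^+}=(a+1)\lambda$ and $\abs{C_p^-}=a\lambda$. Subtracting shows that $\lambda$ is an integer, so $\lambda\in\{0,1\}$. Hence every intersection point belongs either to all of the generators in $C$ or to none of them. A generator is determined by its points, so $\abs{C}=1$. This contradicts Lemma \ref{lem:ranks}.
\end{proof}

\begin{corollary}\label{cor:marginals}
For every $p$, the integer $N_p:=\abs{\Gen_p^+}-\abs{\Gen_p^-}$ satisfies
\[
\frac{\abs{\Gen_p^+}}{\abs{\Gen^+}}=\frac{\abs{\Gen_p^-}}{\abs{\Gen^-}}=\frac{N_p}{h}.
\]
In particular, $N_p>0$ if $p$ belongs to some generator, and $N_p=0$ otherwise.
\end{corollary}

\begin{proof}
Sum Proposition \ref{prop:corner} over all classes. Each $\s_{w_l}$ is a bijection from the set of classes to $\Spinc(Y)$, so the right-hand sides add up to zero. Thus $\abs{\Gen_p^+}/(a+1)=\abs{\Gen_p^-}/a$, and this common value equals the difference $N_p$. Finally, $\abs{\Gen^+}=(a+1)h$ and $\abs{\Gen^-}=ah$.
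\end{proof}

\subsection{Small homology and small genus}

Call an intersection point \emph{used} if it belongs to some generator.

\begin{lemma}\label{lem:h}
We have $h\ge3$.
\end{lemma}

\begin{proof}
Corollary \ref{cor:gap} excludes $h=1$, so suppose that $h=2$. By Corollary \ref{cor:marginals}, the numbers $N_p$ along any attaching curve add up to $2$. So each curve carries either one used point, with $N_p=2$, or two used points, each with $N_p=1$.

Form the bipartite graph whose vertices are the attaching curves and whose edges are the used points. It is a disjoint union of single edges and even cycles, possibly of length two, and its perfect matchings are the generators. Switching a matching along one of the cycles multiplies $\eta$ by a sign which depends only on that cycle. If one of these signs is $-1$, then $\abs{\Gen^+}=\abs{\Gen^-}$. If none is, then all generators have the same sign. Both conclusions contradict Lemma \ref{lem:ranks}.
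\end{proof}

\begin{lemma}\label{lem:g}
We have $g\ge4$.
\end{lemma}

\begin{proof}
Let $p,p'\in\alpha_i\cap\beta_j$, with $p$ used. Replacing $p$ by $p'$ is a bijection from the generators containing $p$ to those containing $p'$. If $p$ and $p'$ had opposite signs, this bijection would give $N_{p'}=-N_p<0$, contrary to Corollary \ref{cor:marginals}. It follows that the sign of a generator depends only on its permutation $\sigma$. The number of generators with permutation $\sigma$ is
\[
\nu_\sigma=\prod_{i=1}^g\abs{\alpha_i\cap\beta_{\sigma(i)}}.
\]
Let $\Pi^\pm$ be the sets of permutations which occur in $\Gen^\pm$. They are disjoint and non-empty. Write $E_\sigma$ for the permutation matrix of $\sigma$. Summing Corollary \ref{cor:marginals} over the points of each $\alpha_i\cap\beta_j$ gives
\begin{equation}\label{eq:relation}
\sum_{\sigma\in\Pi^+}\frac{\nu_\sigma}{\abs{\Gen^+}}E_\sigma=\sum_{\sigma\in\Pi^-}\frac{\nu_\sigma}{\abs{\Gen^-}}E_\sigma ,
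\end{equation}
which is a non-trivial linear relation among permutation matrices. For $g\le2$ there is no such relation.

For $g=3$, the six permutation matrices span a space of dimension five. Up to scale, the only relation says that the three even ones and the three odd ones have the same sum. So one of $\Pi^\pm$ consists of the even permutations and the other of the odd ones, and $\nu_\sigma$ takes a single value $\nu^\pm$ on $\Pi^\pm$. The product of $\nu_\sigma$ over the even permutations is $\prod_{i,j}\abs{\alpha_i\cap\beta_j}$, and so is the product over the odd permutations. Hence $\nu^+=\nu^-$, and $\abs{\Gen^+}=\abs{\Gen^-}$. This contradicts Lemma \ref{lem:ranks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Part (1) is Lemma \ref{lem:ranks} together with (\ref{eq:basis}), with $r=2a+1$. Part (2) follows from Corollary \ref{cor:gap}, since isomorphic relatively graded spaces have the same gap. Part (3) is Lemmas \ref{lem:h} and \ref{lem:g}.
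\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zhs}]
The dimension of a complex and that of its homology differ by twice the rank of the differential. So it suffices to show that no diagram of $Y$ has vanishing differential.

In none of the three cases does $Y$ have a strong diagram. For an integer homology sphere other than $S^3$, this is \cite[Theorem 2]{LL}. In the other two cases, $Y$ is not an L-space. A diagram with vanishing differential would therefore satisfy the conclusions of Theorem \ref{thm:vanish}.

If $Y$ is an integer homology sphere, it has one $\Spinc$ structure, and conclusion (2) fails. If $Y=L\mathbin{\#}Z$, with $L$ an L-space and $Z$ an integer homology sphere, then the K\"unneth formula \cite[\S 6]{OS2} gives a relatively graded isomorphism $\HFh(Y,\s)\cong\HFh(Z)$ for every $\s$, and (2) fails again. In the last case, (1) fails by hypothesis.
\end{proof}

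\begin{thebibliography}{OS04b}

\bibitem[Gre13]{Gr}
J.~E. Greene, \emph{A spanning tree model for the Heegaard Floer homology of a branched double-cover}, J. Topol. \textbf{6} (2013), 525--567.

\bibitem[GL16]{GL}
J.~E. Greene and A.~S. Levine, \emph{Strong Heegaard diagrams and strong L-spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 3167--3208. arXiv:1411.6329.

\bibitem[LL12]{LL}
A.~S. Levine and S.~Lewallen, \emph{Strong L-spaces and left-orderability}, Math. Res. Lett. \textbf{19} (2012), 1237--1244. arXiv:1110.0563.

\bibitem[Lip06]{Li}
R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem[NW14]{NW}
Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem[OS04a]{OS1}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

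\bibitem[OS04b]{OS2}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem[Ras07]{Ra}
J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem[UZ16]{UZ}
M.~Usher and J.~Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. \textbf{20} (2016), 3333--3430.

\end{thebibliography}

\end{document}
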